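\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Double points on a linear configuration]{On double points supported on
a linear configuration: a short proof of the Geramita--Migliore--Sabourin
theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which types of linear configurations in $\PP^2$ does the type alone
determine the Hilbert function, or the graded Betti numbers, of the first
infinitesimal neighborhood? Geramita, Migliore and Sabourin answered both
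questions. We give a short, self-contained proof of all four parts of their
theorem. It rests on dimension counts and Lagrange interpolation, and uses no
sheaf cohomology, regularity or mapping cones. When uniqueness fails, it
produces two examples whose supports differ in only one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert functions of finite reduced sets of points have long been
classified \cite{GMR}. Far less is known once the points are doubled. General
double points are covered by the theorem of Alexander and Hirschowitz
\cite{AH}, and up to nine double points in the plane by the work of Geramita,
Harbourne and Migliore \cite{GHM1}, \cite{GHM2}. Geramita, Migliore and
Sabourin \cite{GMS} took as supports the {\em linear configurations}, which
consist of $n_1<\dots<n_r$ points on $r$ lines and realize every Hilbert
function of reduced points in $\PP^2$. Their main theorem
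\cite[Theorem 6.1]{GMS} settles the following question.

\begin{quote}
{\it For which $(n_1,\dots,n_r)$ are the Hilbert function and the graded Betti
numbers of the doubled configuration independent of the choice of lines and
points?}
\end{quote}

Each of the two invariants is governed by a numerical condition, which is both
sufficient and necessary, so the theorem has four parts. The proof in
\cite{GMS} first treats an auxiliary class of reduced schemes, by case analyses
that follow the regularity and the generators through basic double links of two
kinds (Theorems 3.7 and 4.5 there). It then adapts those arguments to double
points.

Cooper, Harbourne and Teitler \cite{CHT} later bounded the Hilbert function of
any fat point scheme in $\PP^2$ by taking residuals with respect to lines. This
gives a much shorter proof that the condition for the Hilbert function is
sufficient. They also bound the graded Betti numbers, and give a condition
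under which those bounds agree. Such bounds do not by themselves supply the
examples needed for necessity, and we know of no proof of the two converses
other than the original one.

Here we prove the whole theorem (see Theorem \ref{main}). Two observations
account for the brevity of the proof. First, we add just one line at each step,
and note that a repeated degree forces a generator to cancel (Lemma
\ref{gens}). The degrees of the generators can then be written down, and the
infinite list of patterns in the condition for the Betti numbers comes from the
single equation $a_i=a_j+1$ (Lemma \ref{numerical}). Second, both converses
follow from one application of Lagrange interpolation, which moves one point of
the support (Lemma \ref{move}).

Several ingredients are borrowed, although we prove each of them. The chain of
residual schemes, the bound in Lemma \ref{hilb} and the inequality in Lemma
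\ref{numerical}(i) are in \cite[\S\S 1--2]{CHT}. Our proof of part (a) is
essentially theirs, with a dimension count in place of cohomology. Lemma
\ref{gens}(i) is a standard property of basic double links (cf.\
\cite[Corollary 4.5]{MN}). From \cite{GMS} we take the spread out configuration
with its products of lines, the order in which equal degrees are treated, the
parity argument in part (d), and the idea of obstructing a link by choosing a
row of points outside the image of a restriction map.

\section{Preliminaries}

Let $k$ be a field of characteristic zero, $R=k[x,y,z]$ and $\mm=(x,y,z)$.
Points and lines are defined over $k$, and a line is denoted by the same letter
as its equation. We write $h_\Z$ for the Hilbert function of $R/I_\Z$, and
$c^+=\max\{c,0\}$.

\begin{definition}
Let $T=(n_1,\dots,n_r)$, with integers $0<n_1<\dots<n_r$. A {\em linear
configuration of type $T$} is a set $\X=\X_1\cup\dots\cup\X_r\subset\PP^2$,
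where the {\em row} $\X_s$ consists of $n_s$ points on a line $L_s$, none of
them on any of the other $r-1$ lines. Its {\em first infinitesimal
neighborhood} $2\X$ is the scheme with ideal $\bigcap_{P\in\X}I_P^2$.
\end{definition}

\begin{definition}\label{pseudo}
Put $p=2r$. The {\em associated pseudo type vector} $T'=(m_1,\dots,m_p)$ lists
$n_1,2n_1,\dots,n_r,2n_r$ in non-decreasing order. A value occurs at most
twice, and when $2n_s=n_{s'}$ we list $2n_s$ first. Set $m_0=0$ and
\[
\delta_j=m_j-m_{j-1},\qquad \Delta T'=(\delta_1,\dots,\delta_p),\qquad
a_j=m_j-j .
\]
We call the index $j$ a {\em tie} if $\delta_j=0$.
\end{definition}

A {\em string} in $\Delta T'$ is a block of consecutive entries. The two
conditions of \cite{GMS} are these.
\begin{itemize}
\item[(H)] Any two zeros of $\Delta T'$ are separated by an entry greater
than $1$.
\item[(B)] None of $(1,0,1)$, $(1,0,2,0,1)$, $(1,0,2,0,2,0,1),\dots$ is a
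string in $\Delta T'$.
\end{itemize}
We translate them by means of the identity $a_j-a_{j-1}=\delta_j-1$.

\begin{lemma}\label{numerical}
Assume {\rm (H)}, and let $0\le i<j\le p$.
\begin{itemize}
\item[(i)] We have $a_i\le a_j+1$.
\item[(ii)] If $a_i=a_j+1$ and $\delta_{i+1},\delta_j>0$, then {\rm (B)} fails.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $a_0,\dots,a_p$ falls only at ties, and then by $1$. By (H) it
rises between any two falls. This gives (i).

For (ii), take such a pair with $j-i$ least. By (i), each of $a_i,\dots,a_j$
equals $a_i$ or $a_j$. Since $\delta_{i+1},\delta_j>0$, it follows that
$a_{i+1}=a_i$ and $a_{j-1}=a_j$. If $a_e=a_{e+1}$ with $i<e<j-1$, then $(e,j)$
or $(i,e+1)$ would be a closer pair. Hence $a_{i+1},\dots,a_{j-1}$ alternates
between the two values, beginning with the larger and ending with the smaller.
So $(\delta_{i+1},\dots,\delta_j)$ is one of the strings in (B).
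\end{proof}

A {\em basic double link} \cite{LR} of a homogeneous ideal $I$ is an ideal
$G\cdot I+(F)$, where $F\in I$ and $G$ are coprime forms of positive degrees
$d$ and $e$. Coprimality gives an exact sequence
\begin{equation}\label{bdl}
0\to R(-d-e)\xrightarrow{(F,-G)} I(-e)\oplus R(-d)\to G\cdot I+(F)\to 0,
\end{equation}
whose last map is $(A,B)\mapsto GA+FB$. In particular, the Hilbert function of
the link depends only on that of $I$ and on $d$ and $e$.

\begin{definition}\label{built}
A scheme is {\em built by basic double linkage according to $T'$} if its ideal
is obtained from $R$ by one basic double link for each value $m$ in $T'$, taken
in increasing order, where $\deg F=m$ and $\deg G$ is the number of times that
$m$ occurs.
\end{definition}

This is the construction whose existence or failure is proved in
\cite[Theorem 6.1]{GMS}, except that we allow any forms $G$ of the right
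degrees. The links we construct use the lines $L_s$, as in \cite{GMS}.

\section{Adding one line at a time}

Let $\X$ be a linear configuration of type $T$. We pass from $\Z_0=\emptyset$
to $\Z_p=2\X$ in $p$ steps. If $m_j$ is the entry $n_s$, then step $j$ {\em
introduces} the row $\X_s$ as simple points. If $m_j$ is the entry $2n_s$, then
step $j$ {\em doubles} the points of $\X_s$. In both cases put $\ell_j=L_s$.
Let $\Z_j$ be the scheme after step $j$, with ideal $I_j$ and Hilbert function
$h_j$. Thus $I_0=R$, $I_j\subset I_{j-1}$ and $\deg\Z_j=m_1+\dots+m_j$.

Multiplication by $\ell_j$ raises the order of vanishing by one at the points
of $\X_s$, and at no other point of $\X$. So $I_j:\ell_j=I_{j-1}$, and
\begin{equation}\label{res}
0\to (R/I_{j-1})(-1)\xrightarrow{\ \ell_j\ }R/I_j\to R/(I_j,\ell_j)\to0
\end{equation}
is exact. Every form in $I_j$ restricts on $\ell_j$ to a multiple of $f_j$, the
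binary form of degree $m_j$ with a simple zero (when $\X_s$ is introduced) or a
double zero (when it is doubled) at each point of $\X_s$.

\begin{definition}
A {\em lift} at step $j$ is a form $F\in I_j$ of degree $m_j$ that is not
divisible by $\ell_j$. Its restriction to $\ell_j$ is then a non-zero scalar
multiple of $f_j$. A step with a lift $F$ {\em cancels} if
$F\notin\mm I_{j-1}$.
\end{definition}

Up to a scalar, two lifts differ by an element of $\ell_jI_{j-1}$, so
cancellation does not depend on the choice of $F$. Lifts control the Hilbert
function, and cancellations control the generators.

\begin{lemma}\label{hilb}
For all $t$,
\[
h_j(t)\ \ge\ H_j(t):=\sum_{i=1}^j\min\{m_i,\ t-j+i+1\}^+ .
\]
We have $h_j=H_j$ if and only if each of the steps $1,\dots,j$ has a lift.
\end{lemma}

\begin{proof}
By (\ref{res}), $h_j(t)=\sum_{i=1}^j\dim\,(R/(I_i,\ell_i))_{t-j+i}$. The ring
$R/(I_i,\ell_i)$ is a quotient of $(R/(\ell_i))/(f_i)$, whose Hilbert function
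is $\min\{m_i,t+1\}^+$. The two rings are equal exactly when step $i$ has a
lift.
\end{proof}

The first difference of $H_p$ is a sum of $p$ rows of ones, the $i$-th of
length $m_i$ and starting in degree $p-i$. This is the {\em standard
O-sequence} of $T'$ \cite[Definition 3.2 and Remark 3.5]{GMS}.

\begin{lemma}\label{gens}
Let $F$ be a lift at step $j$. Then $I_j=\ell_jI_{j-1}+(F)$, and the following
hold.
\begin{itemize}
\item[(i)] The list of degrees of the minimal generators of $I_j$ is obtained
from that of $I_{j-1}$ by adding $1$ to every entry, appending $m_j$, and, if
the step cancels, deleting one entry $m_j+1$.
\item[(ii)] If $j$ is a tie, then step $j$ cancels, and
$I_j=\ell_j\ell_{j-1}I_{j-2}+(F)$ is a basic double link of $I_{j-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Any form in $I_j$ agrees on $\ell_j$ with a multiple of $F$, and the difference
lies in $I_j\cap(\ell_j)=\ell_jI_{j-1}$. This proves the first assertion.
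Tensoring (\ref{bdl}) with $k=R/\mm$ shows that $I_j/\mm I_j$ is the quotient
of $(I_{j-1}/\mm I_{j-1})(-1)\oplus k(-m_j)$ by the class of $(F,0)$, which
is (i).

At a tie the lines $\ell_{j-1}$ and $\ell_j$ are distinct, and their common
point is not a zero of $f_j$. So $\ell_{j-1}$ does not divide $F$. It does
divide every form in $I_{j-1}$ of degree less than $m_{j-1}=m_j$, and hence
$F\notin\mm I_{j-1}$. Moreover $F$ is also a lift at step $j-1$, so
$I_{j-1}=\ell_{j-1}I_{j-2}+(F)$. Substituting this gives (ii).
\end{proof}

\begin{corollary}\label{list}
Suppose that every step has a lift.
\begin{itemize}
\item[(i)] The scheme $2\X$ is built by basic double linkage according to $T'$.
\item[(ii)] If exactly $c$ steps cancel, then $I_{2\X}$ has $p+1-c$ minimal
generators.
\item[(iii)] If only ties cancel among the steps $1,\dots,j$, then the degrees
of the minimal generators of $I_j$ are the numbers $a_i+j$, where $i=j$ or else
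$0\le i<j$ and $\delta_{i+1}>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma \ref{gens} repeatedly, starting from the one generator of $I_0$, of
degree $a_0=0$. For (iii), note that step $j$ appends $m_j=a_j+j$, and that a
tie $j$ deletes $m_j+1=a_{j-1}+j$.
\end{proof}

\begin{example}
For $T=(1,2,3)$ we have $T'=(1,2,2,3,4,6)$ and $\Delta T'=(1,1,0,1,1,2)$. The
scheme $\Z_3$ is a double point together with two simple points, and $I_3$ has
generators of degrees $3,3,2$. Step $4$ introduces three points and calls for a
cubic. For special points this cubic is a multiple of the conic in $I_3$. For
general points it is not, and the step cancels. The next section produces such
pairs of configurations for an arbitrary type. \qed
\end{example}

\section{The spread out configuration, and moving a point}

The {\em spread out configuration} of type $T$ has rows
\[
\X_s=\{[u:v:1]\ :\ u,v\ge0\text{ integers},\ u+v=n_s-1\},
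\]
on the lines $L_s=x+y-(n_s-1)z$. Up to a change of coordinates it is the
configuration of that name in \cite{GMS}.

\begin{lemma}\label{spread}
For the spread out configuration every step has a lift, and only the ties
cancel.
\end{lemma}

\begin{proof}
Let $\Phi_m$ be the product of the first $m$ terms of the sequence
\[
x,\quad y,\quad x-z,\quad y-z,\quad x-2z,\quad y-2z,\quad\dots
\]
The terms in positions $2u+1$ and $2v+2$ vanish at $[u:v:1]\in\X_s$. These
positions add up to $2n_s+1$, so one is at most $n_s$ and both are at most
$2n_s$. Thus $\Phi_m$ vanishes on $\X_s$ for $m\ge n_s$, and doubly for
$m\ge2n_s$. Hence $\Phi_{m_j}\in I_j$, and it is a lift because $\ell_j$ is not
among its factors. If $j$ is not a tie, then $\Phi_{m_j}$ is a proper multiple
of $\Phi_{m_{j-1}}\in I_{j-1}$, so step $j$ does not cancel.
\end{proof}

\begin{lemma}\label{move}
Let $\X$ be a linear configuration of type $T$, and suppose that step $j$
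introduces a row. Put $m=m_j$, and let $W\subset R_m$ be a subspace with
$W+\ell_jR_{m-1}\ne R_m$. By moving at most one point of that row along
$\ell_j$, we obtain a linear configuration $\X'$ of type $T$, with the same
ideal $I_{j-1}$, for which $W$ contains no lift at step $j$.
\end{lemma}

\begin{proof}
Add to the row one more point of $\ell_j$, not on the other lines. For each of
these $m+1$ points, take the binary form of degree $m$ that vanishes at the
other $m$. By Lagrange interpolation these forms are a basis of
$(R/(\ell_j))_m$, so one of them is not in the image of $W$. Use its zeros as
the new row. The scheme $\Z_{j-1}$ does not involve this row, so it is
unchanged.
\end{proof}

\section{When does the type determine the Hilbert function and the resolution?}

We can now prove \cite[Theorem 6.1]{GMS}.

\begin{theorem}\label{main}
Let $T=(n_1,\dots,n_r)$ have associated pseudo type vector $T'$.
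\begin{itemize}
\item[(a)] If {\rm (H)} holds, then for every linear configuration $\X$ of type
$T$ the scheme $2\X$ is built by basic double linkage according to $T'$, and
$h_{2\X}=H_p$.

\item[(b)] If {\rm (H)} fails, then there are linear configurations $\X,\X'$ of
type $T$ such that $h_{2\X}\ne h_{2\X'}$ and $2\X'$ is not built by basic
double linkage according to $T'$.

\item[(c)] If {\rm (H)} and {\rm (B)} hold, then for every linear configuration
$\X$ of type $T$ the minimal free resolution of $I_{2\X}$ has the form
\[
0\to\bigoplus_{\substack{1\le j\le p\\ \delta_j>0}}R(-a_j-p-1)\to
R(-m_p)\oplus\bigoplus_{\substack{0\le i<p\\ \delta_{i+1}>0}}R(-a_i-p)\to
I_{2\X}\to0 .
\]

\item[(d)] If {\rm (H)} holds and {\rm (B)} fails, then there are linear
configurations $\X,\X'$ of type $T$ such that $2\X$ and $2\X'$ have the same
Hilbert function but different graded Betti numbers.
\end{itemize}
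In {\rm (b)} and {\rm (d)} we may take $\X$ to be spread out, and obtain $\X'$
from it by moving one point.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{hilb} and Corollary \ref{list}(i), it is enough to show that
every step has a lift. Assume this for the steps before $j$, and put $m=m_j$.
For $i<j$, Lemma \ref{numerical}(i) says that $m_i\le m-j+i+1$. Hence
\[
h_{j-1}(m-1)=H_{j-1}(m-1)=m_1+\dots+m_{j-1}.
\]
Since $h_j(m)\le\deg\Z_j=m_1+\dots+m_{j-1}+m$, the sequence (\ref{res}) gives
$\dim\,(R/(I_j,\ell_j))_m\le m$. But $\dim\,(R/(\ell_j))_m=m+1$, so step $j$
has a lift.

\medskip

(b) There is a string $(\delta_{i+1},\dots,\delta_j)=(0,1,\dots,1,0)$, and
$i\ge1$ because $\delta_1>0$. Then $a_i=a_j+2$. As $j$ is a tie, step $j$
introduces a row (Definition \ref{pseudo}). Let $\X$ be spread out, so that
Lemma \ref{spread} applies, and put $m=m_j$ and $W=(I_{j-1})_m$.

The line $\ell_j$ misses $\Z_{j-1}$, so it is a non-zero-divisor modulo
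$I_{j-1}$. Therefore $W+\ell_jR_{m-1}$ has codimension
$H_{j-1}(m)-H_{j-1}(m-1)$ in $R_m$. This number is positive: no summand of
$H_{j-1}$ decreases, and the $i$-th goes from $m_i-1$ to $m_i$ because
$m-j+i+2=m_i$.

Let $\X'$ be given by Lemma \ref{move}. Any lift at step $j$ for $\X'$ would
lie in $W$, so there is none. By Lemma \ref{hilb},
$h_{2\X'}\ne H_p=h_{2\X}$. Now $2\X$ is built by basic double linkage according
to $T'$, and by (\ref{bdl}) all schemes so built have the same Hilbert
function. Hence $2\X'$ is not one of them.

\medskip

(c) By the proof of (a), every step has a lift. Suppose that some step other
than a tie cancels, and let $j$ be the first. Then $\delta_j>0$, and $I_{j-1}$
has a minimal generator of degree $m_j$. By Corollary \ref{list}(iii),
$m_j=a_i+j-1$ for some $i<j$ with $\delta_{i+1}>0$. This says that $a_i=a_j+1$,
which contradicts (B) by Lemma \ref{numerical}(ii).

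So only ties cancel, and Corollary \ref{list}(iii) gives the stated generators.
As $R/I_{2\X}$ is Cohen--Macaulay of codimension two, the module of syzygies is
free, and its degrees can be read from the Hilbert series of $I_{2\X}$. By
(\ref{bdl}), applied at each step, that series is
\[
\Bigl(\sum_{i=0}^p\tau^{a_i+p}-\sum_{j=1}^p\tau^{a_j+p+1}\Bigr)\Big/(1-\tau)^3 .
\]
At a tie $j$ the terms $\tau^{a_{j-1}+p}$ and $\tau^{a_j+p+1}$ are equal.
Removing these pairs leaves the stated degrees.

\medskip

(d) Let $(\delta_{i+1},\dots,\delta_j)$ be one of the strings in (B), so that
$a_i=a_j+1$. Since $j-1$ is a tie, $m_{j-1}$ is even. Thus $m=m_j=m_{j-1}+1$ is
odd, and step $j$ introduces a row. Let $\X$ be spread out, and put $J=I_{j-1}$
and $W=(\mm J)_m$.

By Lemma \ref{spread} and Corollary \ref{list}(iii), $J$ has a minimal
generator of degree $a_i+j-1=m$. Since $\ell_j$ is a non-zero-divisor modulo
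$J$, we get
\[
J_m\cap(W+\ell_jR_{m-1})=W+\ell_jJ_{m-1}=W\ne J_m .
\]
So Lemma \ref{move} applies, and gives a configuration $\X'$. By (a) and its
proof, $h_{2\X'}=h_{2\X}$ and every step for $\X'$ has a lift. The lift at step
$j$ is not in $W$. Hence for $\X'$ step $j$ cancels in addition to all the
ties, while for $\X$ only the ties cancel. By Corollary \ref{list}(ii),
$I_{2\X'}$ has fewer minimal generators than $I_{2\X}$.
\end{proof}

\begin{remark}
For a description of the Betti numbers in (c), \cite{GMS} refers to its Theorem
4.5 on reduced schemes. The count given there, $p+1$ generators less the number
of zeros of $\Delta T'$, is visible in the resolution above. The last clause of
that theorem says that the count is the largest one compatible with the Hilbert
function only if $\Delta T'$ has no zero. That clause should not be carried
over. For $T=(1,2)$ we have $\Delta T'=(1,1,0,2)$ and, in suitable coordinates,
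$I_{2\X}=(xyz,x^2y^2,x^2z^2,y^2z^2)$. By the Hilbert--Burch theorem, four
generators is the maximum for initial degree three. \qed
\end{remark}

\begin{remark}
The characteristic of $k$ was used only to write down the spread out
configuration and to know that $k$ is infinite. Over any infinite field, choose
$q\ne0$ with $1,q,\dots,q^{n_r-1}$ distinct. Replace $[u:v:1]$ by
$[q^u:q^{-v}:1]$, which lies on $L_s=x-q^{n_s-1}y$, and replace $x-uz$ and
$y-vz$ by $x-q^uz$ and $y-q^{-v}z$. The proof of Lemma \ref{spread} is
unchanged, so Theorem \ref{main} holds over every infinite field. \qed
\end{remark}

\end{document}
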